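\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fas}{\operatorname{fas}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\DY}{\mathcal D_{\mathrm Y}}
\newcommand{\DN}{\mathcal D_{\mathrm N}}
\newcommand{\fY}{f_{\mathrm Y}}
\newcommand{\fN}{f_{\mathrm N}}

\title{A Short Proof of the Near-Linear Lower Bound\\ for Testing Directed Acyclicity}
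\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider acyclicity testing for bounded-degree directed graphs when only outgoing edges can be queried. Czumaj, Peng, and Wang (2026) proved that for every $\eta\in(0,1)$ there is $\eps_\eta>0$ such that, for each constant $d\ge2$, a two-sided $\eps_\eta$-tester needs $\Omega(n^{1-\eta})$ queries on simple $n$-vertex graphs with all indegrees and outdegrees at most $d$. We give a short, self-contained proof of the full theorem.

The original proof hides a core behind a hierarchy of masking regions, bounds the information that leaks by a compression argument, and compares two high-girth cores by a cluster expansion. We keep the hierarchy and replace both analyses. Our instances are layered, and a collision is possible only when two random numbers, drawn independently of all layers, agree. A resampling argument and a first-moment recursion then show that the tester never gets deep into the core, and an explicit permutation of the layers couples the acyclic core with the cyclic one.
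\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A \emph{property tester} inspects a small part of a large object and decides whether the object has a given property or is far from having it \cite{RS96,GGR98}. Bender and Ron \cite{BR02} studied this task for sparse directed graphs in the \emph{bounded-degree incidence-lists model}, where a query reveals edges that leave a vertex and never those that enter it. This paper concerns acyclicity in that model. An $n$-vertex graph with degree bound $d$ is \emph{$\eps$-far from acyclic} if at least $\eps dn$ edges have to be deleted to destroy its directed cycles. A \emph{two-sided $\eps$-tester} tells acyclic graphs from $\eps$-far graphs and may err with probability $\frac13$ on either kind. A \emph{one-sided} tester may not err on acyclic graphs.

\paragraph{Previous bounds for testing acyclicity.}
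The first two-sided lower bound, $\Omega(n^{1/3})$, is due to Bender and Ron \cite{BR02}. For one-sided testers, Chen, Randolph, Servedio, and Sun \cite{CRSS22} passed the birthday bound and obtained $\widetilde\Omega(n^{5/9})$. A preprint of Yoshida \cite{Yos26} states bounds of $\widetilde\Omega(n^{2/3})$ for one-sided and $\Omega(\sqrt n)$ for two-sided error; these proofs are questioned in \cite{CPW26}. Czumaj, Peng, and Wang \cite{CPW26} then showed that the exponent can be brought arbitrarily close to one, even for two-sided error. Theirs is the only proof of this result that we know of.

\subsection{Our result: a short proof of the near-linear bound}

We give a new proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CPW26}}]
\label{thm:main}
Let $\eta\in(0,1)$. There is $\eps_\eta>0$ with the following property. If $d\ge2$ is fixed and $n$ is large enough, then any two-sided $\eps_\eta$-tester for acyclicity of simple $n$-vertex directed graphs, with all indegrees and outdegrees at most $d$, makes at least $n^{1-\eta}$ queries. This holds for randomized adaptive testers, even if one query returns all outneighbors of a vertex.
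\end{theorem}

The proof occupies Sections~\ref{sec:dist}--\ref{sec:explore} and quotes no result from \cite{CPW26} or elsewhere. Its probabilistic tools are couplings, linearity of expectation, the union bound, and Markov's inequality. Table~\ref{tab:compare} shows what takes the place of each part of the original argument.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{.19\textwidth}p{.39\textwidth}p{.35\textwidth}@{}}
\toprule
Task & Proof in \cite{CPW26} & This proof\\
\midrule
Choosing the cores & Permutations conditioned on high girth, switching estimates, a periodic cover & Random layered graphs; girth plays no role\\
\addlinespace
Limiting the exploration & Fragments, generations, and clans; an encoder and a decoder; a separate height estimate & Resampling along one path, and one recursion (Section~\ref{sec:explore})\\
\addlinespace
Comparing transcripts & Exact likelihoods, embedding counts, a cluster expansion & An explicit permutation of the starting layers (Section~\ref{sec:couple})\\
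\addlinespace
Bounding indegrees & A second pass through the analysis & Part of the construction from the start\\
\bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\subsection{Related work and the origin of the ideas}

We take several ideas from \cite{CPW26}. The main one is the hierarchy of masking regions with nested, widely separated edge categories, together with the insight that each level should cost the tester a polynomial factor. Incoming slots, the replacement of vertices by gadgets of degree two, and the final blow-up also come from there. Layered instances were used earlier in \cite{BR02}, and layered regions that draw the tester away from the cycles in \cite{CRSS22}.

For maximum matching, Behnezhad, Roghani, and Rubinstein \cite{BRR24} built a recursive instance in which the number of informative edges drops polynomially from each level to the next. Viewing an algorithm as exploring a tree of hidden states is formalized by Azarmehr, Behnezhad, Ghafari, and Sudan \cite{ABGS26}. Generating a random input while it is being queried is standard; see, e.g., \cite{GR02}. Finally, our two cores are suggested by a textbook example from finite model theory: a long path looks locally like a shorter path together with a cycle \cite[Chapter~4]{Lib04}.

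What we add is a version of the construction in which layers evolve deterministically and potential collisions do not depend on them, and the two arguments of Sections~\ref{sec:couple} and~\ref{sec:explore} that this makes possible.

\section{Overview of the techniques}
\label{sec:overview}

\subsection{Two barriers}

Both the YES and the NO instances consist of a \emph{core}, where they differ, and of acyclic masking regions, where they agree. As explained in \cite{CPW26}, a near-linear bound has to deal with two problems. First, collisions tell the tester something about which edges stay in the core, and so does the absence of collisions. Second, a two-sided tester can use the statistics of collisions inside the core without ever finding a cycle. Both problems become much easier once we separate the \emph{opportunities} for a collision from the hidden structure.

\subsection{Our construction}

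The vertices are arranged in layers, and the layers are grouped into levels $0,\dots,k$ of $2T$ layers each. Level~$0$ is the core. Every edge has a hidden category $c\in\{0,\dots,k\}$, determined by a random \emph{key} of its source. If the source has level less than $c$, the edge jumps to the first layer of level $c$, and otherwise it advances by one layer. This is the YES instance. In the NO instance, each of the first $T$ layers is followed by itself and not by the next layer (Figure~\ref{fig:cores}). These layers then induce sparse random graphs, which are far from acyclic.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Stealth,
 lay/.style={draw,rounded corners=2pt,minimum width=11mm,minimum height=6mm,font=\small}]
\foreach \row/\yy/\txt in {y/1.7/YES,n/0/NO}{
 \node at (-1.4,\yy) {\txt};
 \node[lay] (\row a) at (0,\yy) {$1$};
 \node[lay] (\row b) at (1.7,\yy) {$2$};
 \node (\row c) at (3.2,\yy) {$\cdots$};
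 \node[lay] (\row d) at (4.7,\yy) {$T$};
 \node[lay] (\row e) at (6.4,\yy) {$T+1$};
 \node (\row f) at (7.9,\yy) {$\cdots$};
 \node[lay] (\row g) at (9.4,\yy) {$2T$};
 \node (\row h) at (11.2,\yy) {level $1$};
 \draw[->] (\row e)--(\row f);
 \draw[->] (\row f)--(\row g);
 \draw[->] (\row g)--(\row h);
}
\draw[->] (ya)--(yb); \draw[->] (yb)--(yc);
\draw[->] (yc)--(yd); \draw[->] (yd)--(ye);
\foreach \v in {na,nb,nd} \draw[->] (\v) to[out=120,in=60,looseness=5] (\v);
\end{tikzpicture}
\caption{The two cores. Each box is a layer of $W$ vertices, and the arrows show where the edges of category~$0$ lead. All other edges leave the core, in the same way in both cases.}
\label{fig:cores}
\end{figure}

\subsection{From transcripts to a random forest}

We generate the head of a queried edge by drawing a random number $z$ and reducing it modulo the width of the target layer. All widths are multiples of a common number $W$. Two such draws can therefore give the same vertex only if they agree modulo $W$, in which case we say that they \emph{clash}. Whether they clash has nothing to do with layers or keys. The tester thus grows a forest whose nodes lie in hidden layers, and its answers depend on the layer of a node only if the node clashes or is a sink. With a budget of $Q=W/T$ queries, only about a $1/T$ fraction of the nodes clash.

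\subsection{Matching the two cores}

Suppose that the tester sees the core only up to a small logarithmic depth from its starting points. The clashes among these small trees form a subcritical random graph, which is a forest with high probability. Hence we can assign \emph{heights} to the nodes so that a child is one higher than its parent and clashing nodes have equal height. We exhibit, for each height, a permutation of the core layers, such that together these permutations turn the YES rule into the NO rule. Clashing nodes are moved by the same permutation, so no answer changes.

\subsection{Bounding the depth}

Consider a node of level less than $j$ and its descendants along edges of category at most $j$. As long as none of them has clashed or is $T$ steps away, the $j$-th symbols of their keys have had no effect on the answers. The tester must then guess these symbols to remain in levels less than $j$, and it cannot do so for many steps in a row. Thus its deep exploration of levels less than $j$ stays close to rare events in levels at most $j$. The expected number of deep nodes falls by a polynomial factor at each level, and it is $o(1)$ in the core.

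\paragraph{Organization.}
After the notation in Section~\ref{sec:prelim}, we define the instances in Section~\ref{sec:dist}. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two estimates, which are proved in Sections~\ref{sec:couple} and~\ref{sec:explore}.

\section{Preliminaries}
\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. For a directed graph $G$, let $\fas(G)$ be the least number of edges that meet all its directed cycles. A tester has access to a graph on $[n]$, and a query to a vertex returns the set of its outneighbors. If adjacency lists are sorted, such a query answers any query to a single list entry, so our bound holds for those queries too. Until Section~\ref{sec:degree}, graphs may have loops and parallel edges, and a loop counts as a cycle.

In a rooted forest, the \emph{depth} of a node is its distance from its root, and every node is its own ancestor and descendant. Asymptotic notation refers to a parameter $m\to\infty$, and hidden constants depend only on $\eta$ unless stated otherwise. In particular, all bounds are uniform over algorithms. We assume throughout that $m$ is large.

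\section{The hard input distributions}
\label{sec:dist}

\subsection{Parameters}

Fix $\eta\in(0,1)$ and put $k=\lceil10/\eta\rceil$. For a power of two $m$, let
\begin{equation}\label{eq:scales}
 Q=m^k,\qquad T=m^5,\qquad W=QT,\qquad N=WT=m^{k+10}.
\end{equation}
The following constants depend only on $\eta$:
\begin{equation}\label{eq:degrees}
 d_0=16,\qquad D_j=d_{j-1}^{3k},\quad d_j=d_{j-1}D_j\quad(1\le j\le k),\qquad D=d_k,\qquad R=(4k+2)D.
\end{equation}

\subsection{The construction}

\paragraph{Layers.}
There are $M=2T(k+1)$ \emph{layers}, numbered $1,\dots,M$. For $0\le j\le k$, put $e_j=2jT+1$. \emph{Level} $j$ consists of the layers $e_j,\dots,e_j+2T-1$, and level $0$ is the \emph{core}. Layer $x$ has the vertex set $\{x\}\times\Z_{w(x)}$, where the \emph{widths} are
\[
 w(x)=W\quad(x\le 2T),\qquad
 w(e_j+i)=\max\{N/2^i,\,W\}\quad(1\le j\le k,\ 0\le i<2T).
\]
(The first layer of each level $j\ge1$ is wide so that it can receive all the jumps.) Each width is a multiple of $W$ and a divisor of $N$. The core has $2N$ vertices and every other level has at most $4N$, so the total number $n_0$ of vertices satisfies $2N\le n_0\le(4k+2)N$.

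\paragraph{Ports and keys.}
The vertices of layer $M$ are sinks. Every other vertex has one outgoing edge for each of the $D$ \emph{ports}
$a=(a_0,\dots,a_k)\in[16]\times[D_1]\times\dots\times[D_k]$.
A \emph{key} is a tuple $\kappa=(\kappa_1,\dots,\kappa_k)\in[D_1]\times\dots\times[D_k]$. Under the key $\kappa$, the \emph{category} of port $a$ is the largest $j\ge1$ with $a_j\ne\kappa_j$, or $0$ if there is no such $j$. Exactly $d_j$ ports have category at most $j$.

\paragraph{Edges.}
The two distributions differ only in their \emph{successor maps}
\[
 \fY(x)=x+1,\qquad\qquad
 \fN(x)=\begin{cases}x&\text{if }x\le T,\\ x+1&\text{if }x>T.\end{cases}
\]

\begin{definition}[The YES and NO distributions]
\label{def:dist}
Let $f=\fY$ for $\DY$ and $f=\fN$ for $\DN$. Give every vertex an independent uniform key and $R$ incoming \emph{slots}, indexed by $[R]$. A port of category $c$ at a vertex of layer $x<M$ has the \emph{target layer}
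\begin{equation}\label{eq:rule}
 \max\{f(x),\,e_c\}.
\end{equation}
Independently for each layer, map the ports with this target layer to the slots of the layer by a uniformly random injection. The edge of a port ends at the vertex whose slot it occupies.
\end{definition}

These injections exist. A layer $e_c$ with $c\ge1$ has $RN\ge Dn_0$ slots. Any other layer $y$ is targeted only from a layer $x$ with $f(x)=y$. There is at most one such $x$, and it has $w(x)\le2w(y)$, so $y$ receives at most $2Dw(y)\le Rw(y)$ ports.

\subsection{Acyclicity and farness}

Layers never decrease along an edge. In $\DY$ they strictly increase, so every YES instance is acyclic.

\begin{lemma}[Farness]
\label{lem:far}
Under $\DN$, with probability $1-o(1)$, every set of vertices that meets all directed cycles has size at least $N/2$.
\end{lemma}

\begin{proof}
Fix the keys and a layer $x\le T$. If some $W/2$ vertices of this layer induce an acyclic graph, then the two halves of a topological order give disjoint sets $A,A'$ of size $W/4$ with no edge from $A$ to $A'$. For fixed $A,A'$, expose one by one the $4W$ ports of category $0$ at $A$; all of them target layer $x$. While no slot of $A'$ has been taken, the next port takes one with probability at least $\frac14$. A union bound over $x$ and the at most $3^W$ pairs $(A,A')$ shows that, except with probability
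$T\,3^W(3/4)^{4W}=T\,(243/256)^W=o(1)$,
one must delete more than $W/2$ vertices from each of the first $T$ layers.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

\subsection{Explorers and runs}

An \emph{explorer} is a deterministic adaptive algorithm that performs at most $Q$ operations of two kinds on a graph from Definition~\ref{def:dist}.
\begin{itemize}
\item A \emph{sample} returns an independent uniformly random vertex.
\item A \emph{probe} specifies a vertex that has already been returned and a port not yet probed at that vertex. It returns $\bot$ if the vertex is a sink, and otherwise the head of the edge and the index in $[R]$ of its slot.
\end{itemize}
Vertices are reported only by name: the $i$-th distinct vertex to appear is named $i$. The \emph{transcript} is the sequence of answers. Section~\ref{sec:degree} turns testers into explorers.

We generate transcripts from a forest with $Q$ roots, in which each node of depth less than $Q$ has one child for each port. We speak of \emph{nodes} of the forest and \emph{vertices} of the graph. The following choices are made independently.
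\begin{itemize}
\item Each root gets a layer, which equals $x$ with probability $w(x)/n_0$.
\item Each node gets a uniform key and a list of $k$ uniform \emph{proposals} $(z,\sigma)\in\Z_N\times[R]$.
\end{itemize}
The layer $x(\nu)$ of a nonroot node $\nu$ is given by \eqref{eq:rule}, applied to the layer of its parent and to the category of its port under the parent's key. (Values above $M$ arise only at nodes that are never used.) A proposal $(z,\sigma)$ of a node in layer $x$ \emph{points to} the vertex $(x,z\bmod w(x))$ and to slot $\sigma$ of that vertex.

\begin{definition}[Runs]
The YES or NO \emph{run} of an explorer, with $f=\fY$ or $f=\fN$, answers its operations as follows.
\begin{enumerate}
\item A sample \emph{creates} the next root, which \emph{accepts} its first proposal. The answer is the vertex to which that proposal points.
\item Each returned vertex is \emph{represented} by the first node at which it was returned, and it takes the key of that node.
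\item A probe of port $a$ at a vertex represented by $\mu$ returns $\bot$ if $x(\mu)=M$. Otherwise it creates the child of $\mu$ at port $a$. The child accepts its first proposal that points to an unused slot. This slot becomes used, and its vertex and index are returned. If there is no such proposal, the run \emph{aborts}.
\end{enumerate}
\end{definition}

Each operation creates at most one node, no node is created twice, and a node is created after its parent. \emph{Time} $t$ is the moment after the $t$-th operation.

\begin{lemma}[Simulation]
\label{lem:sim}
The transcript of an explorer on $\DY$ is within total variation distance $o(1)$ of the transcript of its YES run. The same holds for $\DN$ and the NO run.
\end{lemma}

\begin{proof}
Expose the input as the explorer proceeds, revealing the key of a vertex when the vertex first appears. The restriction of a uniform injection to given ports is a uniform injection. Hence the probability of the exposed edges does not depend on the keys of unseen vertices, these keys remain independent and uniform, and the next port occupies a uniform unused slot of its target layer.

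A run does the same until it aborts. Indeed, the key and the proposals of a node have not been inspected before it is created. Since $w(x)$ divides $N$, a root yields a uniform vertex, and each proposal of a child points to a uniform slot of its layer. The accepted slot is therefore uniform among the unused ones. At most $Q$ of the at least $W$ slots of a layer are used, so the run aborts with probability at most $Q(Q/W)^k=m^{-4k}$.
\end{proof}

Two distinct nodes \emph{clash} if they have proposals $(z,\sigma)$ and $(z',\sigma')$, respectively, with $z\equiv z'\pmod W$. The next lemma says that a run notices layers only at sinks and clashes.

\begin{lemma}[Replay]
\label{lem:replay}
Consider two runs of one explorer with the same proposals, in which the nodes have layers $x(\cdot)$ and $x'(\cdot)$. Their keys and successor maps may differ. Suppose that, for all nodes $\mu,\nu$ created by time $t$ in the first run,
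\begin{enumerate}[label=(\roman*)]
\item $x(\nu)=M$ if and only if $x'(\nu)=M$;
\item if $\mu$ and $\nu$ clash, then $x(\mu)=x(\nu)$ if and only if $x'(\mu)=x'(\nu)$, and when these equalities hold, $w(x(\nu))=w(x'(\nu))$.
\end{enumerate}
Then up to time $t$ the two runs create the same nodes, accept the same proposals, and give the same answers.
\end{lemma}

\begin{proof}
We use induction on time. The next operation is the same in both runs, and by (i) it either returns $\bot$ in both or creates the same node $\nu$ in both. A proposal $(z,\sigma)$ of $\nu$ points to the same vertex as the accepted proposal $(z',\sigma')$ of an earlier node $\mu$ exactly when $\mu$ and $\nu$ share a layer and $z\equiv z'$ modulo its width. As $W$ divides every width, this requires a clash. By (ii), each such comparison has the same result in both runs. These results and the slot indices determine the accepted proposal, if any, and the answer.
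\end{proof}

\subsection{The two main estimates}

Let $h_j=\lceil\log m/\log d_{j-1}\rceil$ for $1\le j\le k$, and let $r=h_1+\dots+h_k$. Since $d_j\ge d_{j-1}^2$, we have $r\le k+2\log_{16}m$. Together with \eqref{eq:degrees}, this gives
\begin{equation}\label{eq:h}
 r=O(\log m),\qquad 16^r=O(m^2),\qquad d_{j-1}^{h_j}=O(m),\qquad D_j^{h_j}\ge m^{3k}=Q^3.
\end{equation}
A run is \emph{deep} if it creates a node that lies in a core layer and has depth at least $r$.

\begin{theorem}[Depth bound]
\label{thm:depth}
The YES run of every explorer is deep with probability $o(1)$.
\end{theorem}

\begin{theorem}[Core comparison]
\label{thm:couple}
The YES and NO runs of every explorer can be coupled so that, outside an event of probability $o(1)$, either the YES run is deep or the two transcripts are equal.
\end{theorem}

These two theorems and Lemma~\ref{lem:sim} immediately give the following.

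\begin{proposition}[Indistinguishability]
\label{prop:tv}
The transcripts of every explorer on $\DY$ and on $\DN$ are at total variation distance $o(1)$.
\end{proposition}

\subsection{Simple graphs and arbitrary constant degree}
\label{sec:degree}

The remaining reduction follows \cite{CPW26}, with paths in place of trees.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=R+1+D$, $C=(4k+2)L$, and $\eps_\eta=1/(6\cdot2^{k+10}C)$; these depend only on $\eta$. Given $d\ge2$, let $b=\lfloor d/2\rfloor\ge d/3$. Given a large $n$, let $m$ be the largest power of two with $Cbm^{k+10}\le n$, so that $CbN\le n<2^{k+10}CbN$.

\emph{The graph.} Let $G$ be drawn from $\DY$ or $\DN$, and number the ports $1,\dots,D$. Form $G'$ by replacing each vertex $v$ with a directed path $(v,1)\to\dots\to(v,L)$. If port number $a$ of $u$ occupies slot $\sigma$ of $v$, add the edge $(u,R+1+a)\to(v,\sigma)$. The graph $G'$ has no loops and no parallel or opposite edges, and its indegrees and outdegrees are at most $2$. Form $G''$ by taking $b$ copies of each vertex of $G'$ and all $b^2$ copies of each edge. Then $G''$ is simple, its indegrees and outdegrees are at most $d$, and it has $n_0Lb\le n$ vertices. Label the vertices of $G$ by an independent uniform bijection to $[n_0]$, identify $[n_0]\times[L]\times[b]$ with a fixed subset of $[n]$, and let the rest of $[n]$ be isolated vertices.

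\emph{Cycles and farness.} If $G$ is acyclic, then so are $G'$ and $G''$. If a set of edges meets all cycles of $G'$, then the vertices of $G$ whose paths contain the tails of these edges meet all cycles of $G$. By Lemma~\ref{lem:far}, a NO instance thus has $\fas(G')\ge N/2$ with probability $1-o(1)$. Next, let $F$ meet all cycles of $G''$, and choose one copy of each vertex of $G'$ independently and uniformly. The chosen vertices induce a copy of $G'$, which contains $|F|/b^2$ edges of $F$ in expectation. Hence
\[
 \fas(G'')\ge b^2\fas(G')\ge b^2N/2\ge\eps_\eta dn.
\]

\emph{Simulating queries.} Suppose that a two-sided $\eps_\eta$-tester makes $q\le Q/100$ queries. We simulate it by samples and probes in $G$, assigning the labels on demand. Only a query $(\ell,p,i)$ with $p>R+1$ needs access to $G$. If the label $\ell$ is unassigned, we sample until a new vertex appears and give it this label. We then probe port $p-R-1$ of the vertex labeled $\ell$, unless this has been done before. If the head is new, it gets a uniform unassigned label. This determines the answer, and the labels are distributed as under a uniform bijection.

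At most $2q\le n_0/2$ vertices are ever labeled, so the expected number of operations is at most $3q$. By Markov's inequality, stopping after $Q$ operations changes the output with probability at most $0.03$. The acceptance probabilities of the stopped simulation on $\DY$ and $\DN$ therefore differ by at least $\frac13-0.06-o(1)$. Once its coins are fixed, the stopped simulation is an explorer, so this contradicts Proposition~\ref{prop:tv}.

\emph{The query bound.} Every tester thus makes more than $Q/100=N^{k/(k+10)}/100$ queries. Since $N=\Omega_{\eta,d}(n)$ and $k/(k+10)>1-\eta$, this exceeds $n^{1-\eta}$ for large $n$.
\end{proof}

\section{Coupling the two cores}
\label{sec:couple}

In this section we prove Theorem~\ref{thm:couple}. The two runs will share the keys, the proposals, the set of \emph{core roots} (roots that lie in a core layer), and the layers of all other roots. Given these shared data, the layers of the core roots must be independent and uniform in $[2T]$ in each run. They are all that we have to couple.

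\subsection{Heights}

A node is \emph{inner} if it has depth at most $r$ and is reached from a core root through ports of category $0$. This notion depends only on the keys and the set of core roots. Define a bipartite multigraph $\Gamma$ between the core roots and $\Z_W$: each proposal $(z,\sigma)$ of each inner node gives an edge from the root of that node to $z\bmod W$.

\begin{lemma}[Heights]
\label{lem:heights}
With probability $1-o(1)$ over the shared data, there is a function $H$ from the inner nodes to $\{0,\dots,T\}$ that increases by one from parent to child and takes equal values on clashing inner nodes.
\end{lemma}

\begin{proof}
Fix the keys and the set of core roots. Each core root has at most $S=k16^{r+1}=O(m^2)$ edges in $\Gamma$, and the other ends of all edges are independent and uniform. Put $\lambda=QS^2/W=S^2/T=O(1/m)$.

A cycle through $\ell\ge1$ roots is specified by these roots and two edges at each, and it requires $\ell$ disjoint pairs of edges to share an end in $\Z_W$. The expected number of cycles, including double edges, is therefore at most $\sum_{\ell\ge1}\lambda^\ell=o(1)$. In the same way, the expected number of paths that begin and end at roots and contain $k+2$ roots is at most $Q\lambda^{k+1}=O(1/m)$. So with probability $1-o(1)$, the graph $\Gamma$ is a forest whose paths have at most $2(k+1)$ edges.

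Since $\Gamma$ is then a forest, it has an integer vertex labeling $\psi$ such that
\[
 \psi(z\bmod W)=\psi(\text{root of }\nu)+\depth(\nu)
\]
for each proposal $(z,\sigma)$ of each inner node $\nu$. Shift $\psi$ to have minimum $0$ on each component. Then $0\le\psi\le2(k+1)r\le T$. Let $H(\nu)$ be the common value of the two sides of the display. The right side shows that $H$ increases by one from parent to child, and the left side shows that it agrees on clashing nodes.
\end{proof}

\subsection{Rotating the layers}

For an integer $h\ge0$, define a permutation of the positive integers by
\[
 \rho_h(x)=\begin{cases}
 x+T&\text{if }x\le h,\\
 x-h&\text{if }h<x\le h+T,\\
 x&\text{if }x>h+T.
 \end{cases}
\]
If $h\le T$, then $\rho_h$ permutes the core layers and fixes all others. Moreover,
\begin{equation}\label{eq:conj}
 \fN(\rho_h(x))=\rho_{h+1}(\fY(x)),
\end{equation}
since in the three cases above both sides equal $x+T+1$, $x-h$, and $x+1$, respectively.

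\begin{proof}[Proof of Theorem~\ref{thm:couple}]
If the function $H$ of Lemma~\ref{lem:heights} does not exist, give each core root the same layer in both runs. Otherwise, choose $H$ as a function of the shared data. Write $x(\cdot)$ for the YES layers and $x'(\cdot)$ for the NO layers, and set
\begin{equation}\label{eq:coupling}
 x'(\nu)=\rho_{H(\nu)}(x(\nu))
\end{equation}
for each core root $\nu$. Given the shared data, this applies a fixed permutation of $[2T]$ to each of a family of independent uniform layers, so the NO run has the correct law. By \eqref{eq:conj} and induction on the depth, \eqref{eq:coupling} holds for all inner nodes.

Suppose that $H$ exists and that the YES run is not deep. We claim that each node $\nu$ that it creates is of one of two kinds:
\begin{enumerate}[label=(\alph*)]
\item $\nu$ is inner, and both $x(\nu)$ and $x'(\nu)$ are core layers;
\item $x(\nu)=x'(\nu)$, and this is not a core layer.
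\end{enumerate}
This holds for inner nodes by \eqref{eq:coupling}, and for roots outside the core by construction. For any other node $\nu$, use induction on the depth. If its parent is of kind (b), then so is $\nu$, because $\fY=\fN$ outside the core. If its parent is of kind (a), then the parent has depth less than $r$, as the run is not deep. Since $\nu$ is not inner, its port has category $c\ge1$, and so $x(\nu)=x'(\nu)=e_c$. This proves the claim.

Condition (i) of Lemma~\ref{lem:replay} follows at once. For (ii), two clashing nodes of kind (a) have the same height, so their layers are moved by the same permutation, and all core layers have width $W$. For two nodes of kind (b) nothing changes, and nodes of different kinds lie in different layers in both runs. Hence the transcripts are equal.
\end{proof}

\section{Adaptive exploration}
\label{sec:explore}

In this section we prove Theorem~\ref{thm:depth}. All runs are YES runs of a fixed explorer. The level of a node is the level of its layer. Levels never decrease along a path of the forest, and a port of category $c$ leads to level at least $c$.

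\subsection{Marked and quiet nodes}

Choose $\tau\in\Z_T$ uniformly and independently of everything else. It is used only in the analysis and does not affect the run. A node is \emph{marked at time $t$} if it has been created by time $t$ and either
\begin{itemize}
\item it clashes with another node created by time $t$, or
\item its depth is congruent to $\tau$ modulo $T$.
\end{itemize}

Fix $1\le j\le k$ and write $h=h_j$. A \emph{$j$-descendant} of a node $\mu$ is a node reached from $\mu$ through zero or more ports of category at most $j$. We call $\mu$ \emph{quiet at time $t$} if none of its $j$-descendants is marked at time $t$. We will use two observations.
\begin{enumerate}[label=(O\arabic*)]
\item If $\mu$ is quiet at time $t$, then its $j$-descendants created by time $t$ are at distance less than $T$ from it. Indeed, any $T$ consecutive depths include one congruent to $\tau$.
\item If $\mu$ has level less than $j$, then its $j$-descendants at distance at most $T$ lie in layers less than $e_j+T$. Indeed, by \eqref{eq:rule} the layer at distance $\ell$ is at most $e_j-1+\ell$. In particular, these nodes have level at most $j$ and do not lie in layer $M$.
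\end{enumerate}

A node $\nu$ is \emph{lucky} if it has level less than $j$ and depth at least $h$, it is created at some time $t$, and its ancestor at distance $h$ is quiet at time $t-1$.

\begin{lemma}[Luck is rare]
\label{lem:lucky}
The probability that some node is lucky is at most $Q^{-2}$.
\end{lemma}

\begin{proof}
Fix a node $\nu$ of depth at least $h$, and let $\mu=\mu_0,\mu_1,\dots,\mu_h=\nu$ be the last $h+1$ nodes of the path to $\nu$. We show that
\begin{equation}\label{eq:lucky}
 \Pr[\nu\text{ is lucky}]\le D_j^{-h}\Pr[\nu\text{ is created}].
\end{equation}
The lemma follows by summing over $\nu$, since at most $Q$ nodes are created and $D_j^h\ge Q^3$.

Consider an outcome of all the random choices in which $\nu$ is lucky and is created at time $t$. The ports from $\mu$ to $\nu$ have category less than $j$. Hence, for each $i<h$, the key symbol $\kappa_j$ of $\mu_i$ equals the coordinate $a_j$ of the port from $\mu_i$ to $\mu_{i+1}$, a value that depends only on $\nu$. Replace these $h$ symbols by arbitrary values. This gives $D_j^h$ equally likely outcomes, and different outcomes in which $\nu$ is lucky give disjoint families. It therefore suffices to show that $\nu$ is created in each altered outcome.

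The alteration changes neither the set of ports of category greater than $j$ nor their categories. So $\mu$ keeps its layer and its set of $j$-descendants, which include $\mu_0,\dots,\mu_h$. Let $Y$ be the set of $j$-descendants of $\mu$ created by time $t-1$ in the original run. By (O1) and (O2), the nodes of $Y$ lie in layers less than $e_j+T$ in both outcomes.

Every other node $\xi$ created by time $t-1$ keeps its layer. This is clear if $\xi$ is not a descendant of $\mu$. Otherwise, take the first port of category $c>j$ on the path from $\mu$ to $\xi$. It leaves a node of $Y$, so it leads to layer $e_c$ in both outcomes, and no key further down the path has been altered.

Thus, among the nodes created by time $t-1$, only those of $Y$ can change layer. They lie in layer $M$ in neither outcome, and since $\mu$ is quiet, they clash with no node created by time $t-1$. By Lemma~\ref{lem:replay}, the two runs agree up to time $t-1$. The $t$-th operation is then the same probe at $\mu_{h-1}\in Y$, and it creates $\nu$ in the altered run as well.
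\end{proof}

\subsection{The work at one level}

For $0\le j\le k$, put $r_j=h_{j+1}+\dots+h_k$, so that $r_k=0$ and $r_0=r$. Let $V_j$ be the set of created nodes of level at most $j$ and depth at least $r_j$. Let $Z_j$ be the set of nodes of $V_j$ that are marked at the end of the run. The run is deep exactly when $V_0$ is nonempty.

\begin{lemma}[Charging to marks]
\label{lem:charge}
Let $1\le j\le k$. If no node is lucky for this $j$, then $|V_{j-1}|\le h_j\,d_{j-1}^{h_j}\,|Z_j|$.
\end{lemma}

\begin{proof}
Write $h=h_j$, and let $U$ be the set of ancestors at distance $h$ of the nodes of $V_{j-1}$. The nodes of $U$ have level less than $j$ and depth at least $r_j$. A path to a node of $V_{j-1}$ uses only ports of category less than $j$, and each node has $d_{j-1}$ such ports. Hence $|V_{j-1}|\le d_{j-1}^h|U|$, and it remains to show that $|U|\le h|Z_j|$.

As no node is lucky, each $\mu\in U$ ceases to be quiet at some first time $t(\mu)$. Charge $\mu$ to a $j$-descendant $\xi$ that is marked at time $t(\mu)$. Either $\xi=\mu$, or the parent of $\xi$ was created while $\mu$ was quiet. By (O1), $\xi$ is at distance at most $T$ from $\mu$, and by (O2), it has level at most $j$. So $\xi\in Z_j$.

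All nodes charged to a given $\xi$ are ancestors of $\xi$. If there were more than $h$ of them, then two of them, $\mu$ and a descendant $\mu'$, would be at distance at least $h$. Let $\nu$ be the node at distance $h$ from $\mu$ on the path to $\mu'$. It has level less than $j$, since $\mu'$ does. It is an ancestor of $\xi$, so it is created by time $t(\mu)$, and $\mu$ is quiet just before its creation. Then $\nu$ is lucky, a contradiction.
\end{proof}

\begin{lemma}[Marks are rare]
\label{lem:marks}
For every $j$, we have $\E|Z_j|\le\dfrac{k^2+1}{T}\,\E|V_j|$.
\end{lemma}

\begin{proof}
Since $V_j$ is independent of $\tau$, the marks given by depth contribute $\E|V_j|/T$. For clashes, let $A_t$ be the event that operation $t$ creates a node of $V_j$, and fix $t'\ne t$. Condition on all keys, all root layers, and the proposals of the nodes created before operation $\max\{t,t'\}$. This determines which nodes, if any, operations $t$ and $t'$ create, and whether $A_t$ holds. The proposals of the later node are still uniform. So $A_t$ holds and the two nodes clash with probability at most $(k^2/W)\Pr[A_t]$. Summing over $t$ and the at most $Q$ values of $t'$ gives $(k^2Q/W)\,\E|V_j|=(k^2/T)\,\E|V_j|$.
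\end{proof}

\subsection{Iteration over levels}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Every $V_j$ has at most $Q$ elements. By Lemmas~\ref{lem:lucky}--\ref{lem:marks}, for $1\le j\le k$,
\[
 \E|V_{j-1}|\le h_j\,d_{j-1}^{h_j}\,\frac{k^2+1}{T}\,\E|V_j|+Q\cdot Q^{-2}
 \le m^{-2}\,\E|V_j|+\frac1Q,
\]
where the second step uses $h_jd_{j-1}^{h_j}=O(m\log m)$ from \eqref{eq:h} and $T=m^5$. Iterating from $j=k$ down to $j=1$, we obtain
\[
 \Pr[\text{the run is deep}]\le\E|V_0|\le m^{-2k}Q+\frac kQ=\frac{k+1}{Q}=o(1).\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

The proof uses collisions only through Lemma~\ref{lem:replay}. That lemma confines the influence of the hidden layers to the sinks and to a sparse set of pairs chosen independently of the layers. It may be useful for other layered constructions in which collisions cannot be avoided.

We do not strengthen Theorem~\ref{thm:main}. The degrees in \eqref{eq:degrees} grow to $D=16^{(3k+1)^k}$, so our $\eps_\eta$ is doubly exponentially small in $k\log k$, where $k=\lceil10/\eta\rceil$. It would be interesting to improve this dependence. The question of \cite{CPW26}, whether acyclicity can be tested with $o(n)$ queries for fixed $d$ and $\eps$, is not settled by our argument.

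\section*{AI methodology}
\addcontentsline{toc}{section}{AI methodology}

This paper, including its proofs, was written by Claude, an AI model, with \cite{CPW26} as the starting point.

\end{document}
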